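\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{inftheorem}{Informal Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wmin}{\mathcal{W}_{\min}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\duel}{\textnormal{\textsc{BAFODuel}}}
\newcommand{\ladder}{\textnormal{\textsc{BAFOLadder}}}
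\newcommand{\guess}{\textnormal{\textsc{Guess-and-BAFO}}}

\title{A Short Proof of the Maximin Share Guarantee\\ for Self-Funded Marketplaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng, Gkatzelis, Tan, Velegkas, and Zuo study procurement auctions whose payments must be covered by the revenue of the hired agents. Their main theorem asserts that a sequential auction obtains a constant fraction of the maximin share (MMS) benchmark in every subgame perfect equilibrium. We give a short proof of this guarantee, replacing their multi-round ladder by a single pass of bids. The resulting auction has no parameters and has approximation ratio $32$, compared with their bound of just above $40$. The proof consists of a short induction, which also recovers their logarithmic approximation of the first-best value, and a correlation argument for random partitions.

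The same tools give a ratio close to $16$ for the original ladder, provided that selected agents do not bid below cost, or that play in each round ignores the bids of earlier rounds. Some proviso is needed: for an admissible bidding order and tie-breaking rule, the ladder has equilibria of value zero.
\end{abstract}

\section{Introduction}

Suppose that a platform buys effort $x_i\in[0,1]$ from each agent $i$ in a set $N$. A unit of effort brings the platform a known revenue $r_i$ and costs the agent an amount $c_i$ that the platform does not know. The platform wants a large value $v(\bx)$, where $v$ is monotone and subadditive, and it can spend only the revenue that $\bx$ brings in.

Deng, Gkatzelis, Tan, Velegkas, and Zuo~\cite{DGTVZ26} introduced this problem and showed that no constant fraction of the first-best value can be guaranteed. They proposed the \emph{maximin share} benchmark $\MMS$, the largest value that each of two disjoint groups of agents can fund on its own. Their main theorem is a constant approximation of $\MMS$ in every subgame perfect equilibrium (SPE). Their auction, \ladder, splits the agents at random and gives the two groups increasing value targets in turn. Each target is auctioned through sequential best and final offers (BAFO), and a coin may end the auction after any round. The analysis must control incentives both within and across rounds, and it handles the random split by a case analysis.

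\begin{center}
\emph{How much of this machinery does a constant approximation of $\MMS$ require?}
\end{center}

\subsection{Our Results}

\paragraph{A Short Analysis of BAFO (Section~\ref{sec:bafo}).}
The ``wish-come-true'' theorem of~\cite{DGTVZ26} says that sequential bidders satisfy any price-monotonic requirement that can be satisfied at their true costs. We keep its invariant and shorten the induction to one paragraph, by examining the outcome that follows a truthful bid. Their logarithmic approximation of the first-best value is an immediate consequence.

\paragraph{The MMS Guarantee in One Pass (Section~\ref{sec:duel}).}
Let one random group bid, then the other, and hire the group whose bids allow more value, with ties going to the first. We call this auction \duel. The second group wins whenever its true costs permit. Its true optimal value therefore acts as a target for the first group, and the principal does not have to search for that target.

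\begin{inftheorem}
In every SPE, the expected value of \duel\ is at least $\MMS/32$.
\end{inftheorem}

Each agent moves once, so there are no incentives across rounds to analyze. The stopping coin, the sequence of targets, and the prior bounds on the optimal value are all unnecessary. For the random split, one pointwise inequality replaces the case analysis and improves the constant from $40$ to $16$.

\paragraph{The Original Ladder (Section~\ref{sec:ladder}).}
The theorem above has the hypotheses, benchmark, and solution concept of \cite[Theorem~5.3]{DGTVZ26}, but a different auction. For \ladder\ itself we prove a ratio close to $16$ under either of two conditions on the equilibrium: selected agents do not bid below cost, or play in each round ignores the bids of earlier rounds.

We do not prove the guarantee for all equilibria of the ladder, because in that generality it fails. An agent may accept a loss in one round in return for a profit in a later one, a possibility that the proof of \cite[Lemma~5.7]{DGTVZ26} overlooks. Appendix~\ref{app:example} turns this into equilibria of value zero. The example explains why we change the auction, and none of our positive results depends on it.

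\subsection{Related Work}

\paragraph{Self-Funded Markets and BAFO.}
The model, the benchmark, the use of two competing random groups, and the statements of Theorem~\ref{thm:guess} and of the ``if'' part of Corollary~\ref{cor:wish} are from~\cite{DGTVZ26}. So is the idea of scaling down loss-making agents to restore budget balance. We know of no other proof of their results. Their model extends the budget-feasible procurement of Singer~\cite{Sin10}. Backward induction over conditional prices, which value past agents at their bids and future agents at their costs, is due to Gkatzelis, McAfee, and Paes Leme~\cite{GML25}.

\paragraph{Random Sampling.}
Letting two random groups set targets for each other goes back to Fiat et al.~\cite{FGHK02}. For subadditive valuations, Bei et al.~\cite{BCGL12} take two disjoint valuable sets and argue that their better halves land on opposite sides of the partition. Both \cite[Lemma~5.8]{DGTVZ26} and our Lemma~\ref{lem:split} follow this plan. We use the inequality of Harris~\cite{Har60} to treat value and funding together.

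\paragraph{Repeated Play.}
Our counterexample uses the choice among equilibria of a final stage to reward earlier behavior, as Benoit and Krishna~\cite{BK85} do in finitely repeated games.

\section{Preliminaries}

We work in the model of~\cite{DGTVZ26}. Each agent $i\in N$ has a public revenue $r_i\ge0$ and a cost $c_i\ge0$. The costs are known to all agents but not to the principal. The valuation $v:[0,1]^N\to\mathbb{R}_{\ge0}$ is non-decreasing, has $v(\mathbf 0)=0$, and satisfies $v(\bx+\by)\le v(\bx)+v(\by)$ whenever $\bx+\by\le\mathbf 1$. We write $\bx|_S$ for $\bx$ with the coordinates outside $S$ set to zero.

\medskip\noindent\textbf{Auctions and Equilibria.}
An allocation $\bx$ is \emph{affordable} at prices $\bp$ if $\sum_i p_ix_i\le\sum_i r_ix_i$. Our auctions collect public bids $b_i\ge0$ one at a time, implement an allocation $\bx$ that is affordable at the bids, and pay $b_ix_i$ to agent $i$. They are thus always budget-balanced. Agent $i$ is \emph{hired} if $x_i>0$ and has utility $(b_i-c_i)x_i$. Agents maximize expected utility and, as in~\cite{DGTVZ26}, break ties at utility zero in favor of a larger (expected) $x_i$. A strategy profile is an SPE if, at every node, the mover's bid is optimal given the play that follows each bid. An agent can secure utility zero by always bidding their cost.

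\medskip\noindent\textbf{Benchmarks.}
Let $\W_{\bp}(S)$ be the maximum value of an allocation that is supported on $S$ and affordable at $\bp$. As in~\cite{DGTVZ26}, these maxima are assumed to be attained. With $\W=\W_{\bc}$, the benchmarks are
\[
\OPT=\W(N),\qquad \MMS=\max_{P\subseteq N}\min\{\W(P),\W(N\setminus P)\}.
\]
For a partition $(A,B)$ of $N$, let $\Wmin=\min\{\W(A),\W(B)\}$. A \emph{random partition} assigns each agent to a side by an independent fair coin.

\medskip\noindent\textbf{Harris's Inequality~\cite{Har60}.}
If $g,h:2^N\to\mathbb{R}$ are non-decreasing and $S\subseteq N$ is uniformly random, then $\E[g(S)h(S)]\ge\E[g(S)]\,\E[h(S)]$. For a single coordinate, the difference between the two sides is $\frac14(g(1)-g(0))(h(1)-h(0))\ge0$. The general case follows by averaging out one coordinate at a time, which preserves monotonicity.

\section{BAFO: Every Feasible Target Is Met}\label{sec:bafo}

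A \emph{BAFO call} on a group of agents specifies a set $\X(\bp)$ of \emph{valid} allocations for each price vector $\bp$. These sets must be \emph{price monotonic}: if $\bx\in\X(\bp)$ and $p'_i\le p_i$ for all $i$ with $x_i>0$, then $\bx\in\X(\bp')$. Affordability together with any condition on $\bx$ alone has this property. The agents of the group bid once each, in a fixed order. If $\X(\bb)\ne\emptyset$, the call \emph{succeeds} and a public rule selects some $\bx\in\X(\bb)$; the agents with $x_i>0$ are said to be \emph{selected}. Otherwise the call \emph{fails} and selects nobody.

We use only two properties of the strategies. Each is required at every node, with $i$ denoting the agent who moves there.
\begin{itemize}
\item[(R1)] If play from this node selects $i$, then $i$ bids at least $c_i$.
\item[(R2)] If bidding $c_i$ would get $i$ selected, then play from this node succeeds.
\end{itemize}

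\begin{lemma}\label{lem:wish}
Under \textnormal{(R1)} and \textnormal{(R2)}, a BAFO call succeeds if and only if $\X(\bc)\neq\emptyset$.
\end{lemma}

\begin{proof}
For a node $u$, let $\bp^u$ list the bids made so far and the costs of the remaining agents. By (R1) and price monotonicity,
\begin{equation}\label{eq:valid}
\text{if play from $u$ succeeds and selects $\bx$, then $\bx\in\X(\bp^u)$.}
\end{equation}
At the root, this is the ``only if'' direction.

For the converse, we show by backward induction that play succeeds from every node $u$ with $\X(\bp^u)\ne\emptyset$. At a leaf this is the definition of success. Otherwise, let $i$ move at $u$. Bidding $c_i$ leaves $\bp^u$ unchanged, so by induction it leads to success with some allocation $\bx$, and $\bx\in\X(\bp^u)$ by~\eqref{eq:valid}. If $x_i>0$, we are done by (R2). If $x_i=0$, then $\bx$ stays valid whatever $i$ bids, so the induction hypothesis applies to the child that $i$ chooses.
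\end{proof}

A call is \emph{stand-alone} if, upon success, its selection is implemented at the bids and, upon failure, none of its agents is hired.

\begin{corollary}[{cf.\ \cite[Theorem~4.5]{DGTVZ26}}]\label{cor:wish}
In every SPE, a stand-alone call succeeds if and only if $\X(\bc)\ne\emptyset$.
\end{corollary}

\begin{proof}
Being selected below cost gives negative utility, which yields (R1). Being selected at cost is preferred to failure, which yields (R2).\footnote{The argument also covers mixed strategies, with (R1), \eqref{eq:valid}, and success holding almost surely. If bidding $c_i$ gives $x_i=0$ with positive probability, then every child $u'$ has $\X(\bp^{u'})\neq\emptyset$. Otherwise, every optimal bid gets $i$ selected with positive probability, so by~\eqref{eq:valid} it leads to such a child.}
\end{proof}

This already gives the first-best guarantee. Given that $\OPT\in[1,\V]$, the \guess\ auction of~\cite{DGTVZ26} draws $T$ uniformly from the powers of two in $[1,\V]$. It then runs a stand-alone call on $N$ for an affordable allocation of value at least $T$.

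\begin{theorem}[{\cite[Theorem~4.1]{DGTVZ26}}]\label{thm:guess}
In every SPE, the expected value of \guess\ is at least $\OPT/(2+2\log_2\V)$.
\end{theorem}

\begin{proof}
With probability at least $1/(1+\log_2\V)$ we have $\OPT/2<T\le\OPT$, and then the call succeeds by Corollary~\ref{cor:wish}.
\end{proof}

\section{A Constant Approximation of the MMS Benchmark}\label{sec:mms}

\subsection{The BAFODuel Mechanism}\label{sec:duel}

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Mechanism 1:} \duel
\begin{enumerate}
\item Draw and announce a random partition $(A,B)$.
\item Collect one bid from each agent in a fixed order, with all of $A$ before all of $B$.
\item Group $A$ wins if $\W_{\bb}(A)\ge\W_{\bb}(B)$. Otherwise group $B$ wins.
\item Implement a most valuable allocation that is supported on the winning group and affordable at $\bb$, breaking ties using that group's bids alone. Pay $b_ix_i$ to each agent $i$.
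\end{enumerate}}}
\end{center}

\begin{theorem}\label{thm:main}
\duel\ is budget-balanced. In every SPE it is ex-post individually rational and has expected value at least $\MMS/32$.
\end{theorem}

\paragraph{Plan of the Analysis.}
Lemma~\ref{lem:duel} shows that the auction obtains $\Wmin$ whenever the stronger group bids first. Lemma~\ref{lem:split} compares $\E[\Wmin]$ with $\MMS$.

\begin{lemma}\label{lem:duel}
If $\W(A)\ge\W(B)$, then in every SPE \duel\ obtains value at least $\W(B)$.
\end{lemma}

\begin{proof}
After any bids by $A$, group $B$ faces a stand-alone call for an affordable allocation on $B$ of value greater than $\W_{\bb}(A)$. By Corollary~\ref{cor:wish}, $B$ wins if and only if $\W(B)>\W_{\bb}(A)$.

Given this continuation, group $A$ faces a stand-alone call for an affordable allocation on $A$ of value at least $\W(B)$. Since $\W(A)\ge\W(B)$, that call succeeds, again by Corollary~\ref{cor:wish}.
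\end{proof}

\begin{lemma}\label{lem:split}
For a random partition, $\E[\Wmin]\ge\MMS/16$.
\end{lemma}

\begin{proof}
Assume that $\MMS>0$. Take allocations $\bx^1,\bx^2$ with disjoint supports, each affordable at $\bc$ and of value at least $\MMS$. For $k\in\{1,2\}$ and $S\subseteq N$, define the value share and the surplus of $S$ by
\[
g_k(S)=\frac{v(\bx^k|_S)}{v(\bx^k)},\qquad s_k(S)=\sum_{i\in S}\max\{r_i-c_i,0\}\,x^k_i .
\]
Let $h_k(S)$ be $0$, $\frac12$, or $1$ according to whether $s_k(S)$ is below, equal to, or above $s_k(N)/2$. Both $g_k$ and $h_k$ are non-decreasing with values in $[0,1]$. Moreover, $h_k(A)+h_k(B)=1$, and $g_k(A)+g_k(B)\ge1$ by subadditivity. Both functions therefore have mean at least $\frac12$, and Harris's inequality gives $\E[g_kh_k]\ge\frac14$.

Suppose that $h_k(S)>0$. Starting from $\bx^k|_S$, halve the effort of every agent with $c_i>r_i$. The total deficit of such agents in $\bx^k$ is at most $s_k(N)$, so it is now at most $s_k(N)/2\le s_k(S)$. The new allocation is thus affordable at $\bc$. It dominates $\frac12\bx^k|_S$, so monotonicity and subadditivity give
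\[
\W(S)\ \ge\ v\bigl(\tfrac12\bx^k|_S\bigr)\ \ge\ \tfrac12v(\bx^k|_S)\ \ge\ \tfrac12\MMS\cdot g_k(S).
\]
The minimum of two numbers in $[0,1]$ is at least their product. Hence, for every partition,
\[
h_1(A)\,\Wmin\ \ge\ \tfrac12\MMS\cdot g_1(A)h_1(A)\cdot g_2(B)h_2(B),
\]
where the right side vanishes unless both $h_1(A)$ and $h_2(B)$ are positive. By the symmetry between $A$ and $B$, the left side has mean $\frac12\E[\Wmin]$. The factors $g_1(A)h_1(A)$ and $g_2(B)h_2(B)$ depend on disjoint sets of coins, so the right side has mean at least $\frac12\MMS\cdot\frac14\cdot\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Budget balance holds by construction. Individual rationality holds because every agent can secure utility zero once the partition is drawn. By Lemma~\ref{lem:duel}, symmetry, and Lemma~\ref{lem:split},
\[
\E[v(\bx)]\ \ge\ \E\bigl[\Wmin\cdot\mathbf 1\{\W(A)\ge\W(B)\}\bigr]\ \ge\ \tfrac12\E[\Wmin]\ \ge\ \MMS/32.\qedhere
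\]
\end{proof}

\begin{remark}[Existence of Equilibria]
As in~\cite{DGTVZ26}, our guarantees concern every SPE and do not assert that one exists. With real bids, an agent who must strictly beat a value may have no best response. However, our proofs need only that $c_i$ is an allowed bid. They therefore also apply when costs and bids are multiples of a unit of money, as in~\cite{GML25}. If bids are also bounded, that game is finite and has an SPE.

The strict comparison can also be avoided with real bids. Lemma~\ref{lem:duel} does not use subadditivity, so the auction can be run with $v$ rounded down to the grid $\{0,T_1,T_2,\dots\}$ defined below. Each group then faces a requirement $v(\bx)\ge T$, as in the ladder. The bound of Lemma~\ref{lem:duel} loses at most a factor of $1+\eta$ whenever $\W(B)\ge T_1$.
\end{remark}

\subsection{The Original Ladder}\label{sec:ladder}

The \ladder\ auction of~\cite{DGTVZ26} takes a partition $(A,B)$, a bound $\V\ge\OPT$, a first target $\kappa\in(0,\V]$, and $\varepsilon,\delta\in(0,1)$. It sets
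\[
\eta=\varepsilon/2,\qquad T_t=\kappa(1+\eta)^{t-1},\qquad L=\lceil\log_{1+\eta}(\V/\kappa)\rceil+2,\qquad q=\delta/L.
\]
Let $G_t$ be $A$ for odd $t$ and $B$ for even $t$. Round $t\le L$ is a BAFO call on $G_t$ for an affordable allocation on $G_t$ of value at least $T_t$. The auction stops after a failure, and it stops with probability $q$ after each success. It then implements the last successful selection, if there is one, at the bids of that round.

\begin{theorem}\label{thm:ladder}
Consider an SPE of \ladder\ in which either
\begin{itemize}
\item[\textnormal{(a)}] \textnormal{(R1)} holds in every round, or
\item[\textnormal{(b)}] the strategies in each round do not depend on the bids of earlier rounds.
\end{itemize}
If $\kappa\le\Wmin$, then the value is at least $(1-\varepsilon)\Wmin$ with probability at least $1-\delta$. Over a random partition, the expected value is at least $(1-\varepsilon)(1-\delta)(\MMS/16-\kappa)$. The term $\kappa$ can be dropped if $\kappa\le\Wmin$ whenever $\Wmin>0$, as the analysis of~\cite{DGTVZ26} presupposes.
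\end{theorem}

The proof also applies to the game in which agents are restricted to bids $b_i\ge c_i$. There, (a) holds in every SPE.

\begin{proof}
Every SPE satisfies (R2) in every round. Indeed, a failure ends the auction with no agent of $G_t$ hired, whereas an agent selected at cost has nonnegative expected utility and is hired with probability at least $q$. Under (a), Lemma~\ref{lem:wish} therefore shows that every round with $T_t\le\Wmin$ succeeds if it is reached. Appendix~\ref{app:markov} shows the same under (b).

Let $t$ be the last round with $T_t\le\Wmin$; note that $t<L$. This round is reached with probability at least $1-qL=1-\delta$, and then the final value is at least $T_t>\Wmin/(1+\eta)\ge(1-\varepsilon)\Wmin$. Now apply Lemma~\ref{lem:split}, noting that partitions with $0<\Wmin<\kappa$ contribute at most $\kappa$ to $\E[\Wmin]$.
\end{proof}

\section{Conclusion}

One bid per agent suffices for a constant approximation of $\MMS$ in every SPE, because the group that bids second implicitly sets the right target for the group that bids first. Subadditivity and fractional effort enter only through Lemma~\ref{lem:split}. We leave open the best possible constant, and whether some particular bidding order and selection rule make the original ladder a constant approximation in all of its equilibria.

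\newpage
\appendix

\section{Additional Details for Section~\ref{sec:ladder}}

This appendix concerns only the original ladder. Theorem~\ref{thm:main} does not use it.

\subsection{Equilibria That Ignore Earlier Rounds}\label{app:markov}

We show that under condition (b) of Theorem~\ref{thm:ladder}, a round with $T_t\le\Wmin$ succeeds if it is reached. By (b), every success in round $t$ is followed by the same play. If that play contains no further success by $G_t$, then an agent selected below cost in round $t$ has negative expected utility. So (R1) holds in round $t$, and Lemma~\ref{lem:wish} applies.

Otherwise, let $\by$ be the selection in the last successful round of $G_t$ in that play. The agents it selects bid at least their costs, since they have no later profit. Hence $\by\in\X(\bc)$, where $\X$ refers to round $t$. We show by backward induction that round $t$ succeeds from every node $u$ with $\by\in\X(\bp^u)$. This is clear at a leaf, so let $i$ move at $u$. If $y_i=0$, then $\by$ stays valid at every child. If $y_i>0$, then bidding $c_i$ leads to success by induction. It gives $i$ nonnegative expected utility and a positive probability of being hired through $\by$, so $i$ does not choose failure. \qed

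\subsection{Equilibria of Value Zero}\label{app:example}

The analysis in~\cite{DGTVZ26} allows any public bidding order and any selection rule that breaks ties by a public, deterministic ordering.

\begin{proposition}\label{prop:example}
Fix $\varepsilon\in(0,4/5]$, $\delta\in(0,1)$, and $\kappa>0$. For every $K\ge2$ there is an instance with $3K$ agents and $\V=\OPT=\MMS>\kappa$ with the following property. For all but an exponentially small (in $K$) fraction of the partitions, $\Wmin=\MMS$, and there are a bidding order and a value-maximizing selection rule with a fixed tie-breaking order under which \ladder\ has an SPE of value zero.
\end{proposition}

This contradicts Lemmas~5.4 and~5.7 of~\cite{DGTVZ26}. Whatever happens on the remaining partitions, the expected value is then $o(\MMS)$.

\begin{proof}
Take $K$ agents of each of three types $(r_i,c_i)$: \emph{costly makers} $(0,1)$, \emph{free makers} $(0,0)$, and \emph{sponsors} $(6,4)$. Let $v(\bx)=T_3$ if $x_j=1$ for some maker $j$, and let $v(\bx)=T_3/2$ for every other $\bx\ne\mathbf 0$. This valuation is monotone and subadditive, and $\OPT=\MMS=T_3$. With $\V=T_3$ we get $L=4$ and $q<1/4$. Since $T_3/2<T_1$, each of rounds $1$, $2$, and $3$ asks for some maker at full effort. Round $4$ always fails.

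Except with exponentially small probability, each group contains a costly maker, two free makers, and a sponsor. Within each group, name these agents $1$, $2$, $3$, and $4$, respectively, and let them bid last, in this order. Call the other agents \emph{extras}.

All valid allocations have the same value. We identify sets with their indicator vectors, and let $\bz$ have $z_1=1$, $z_4=\frac12$, and zeros elsewhere. Ties are broken in the order
\[
\bz,\qquad\{3\},\qquad\{j,4\},\qquad\{j\},\qquad\{j,4\}\cup F,\qquad\{j\}\cup F.
\]
Here $j$ ranges over the makers and $F$ over the nonempty sets of extra sponsors. Each class is sorted by $j$, with $3$ first and $2$ second. If any allocation is valid, then so is a listed one: keep one maker at full effort and add all sponsors who bid below $6$.

\paragraph{Two equilibria of a stand-alone call.}
Let $g=6-b_4$, so that agent $4$ has utility $(2-g)x_4$ and $\bz$ is valid exactly when $g\ge2b_1$. Let $s$ be the sum of $\max\{6-b_f,0\}$ over the extra sponsors $f$, and let $\mu$ be the lowest bid of a maker. The following is a best response for agent $4$.
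\begin{itemize}
\item If $b_1=0$ or $b_3=0$, then agent $4$ can be selected only through $\bz$. Set $g=\min\{2b_1,2\}$. This selects $\bz$ if $b_1\le1$, and $\{3\}$ otherwise.
\item If $b_1,b_3>0$ and $\mu=0$, then any $g<0$ selects a lone maker. Set $g=0$. This selects $\{j,4\}$ for the first maker $j$ in the tie-breaking order with $b_j=0$.
\item If $\mu>0$, then agent $4$ can be selected only when $g\ge\mu-s$. Set $g=\min\{\mu-s,2\}$. If $\mu\le s+2$, this selects agent $4$ at full effort, and the selected maker is the first one in the tie-breaking order with bid $\mu$. Otherwise the call fails.
\end{itemize}
Thus the call fails only if $\mu>s+2$. In that case, every successful bid would give agent $4$ negative utility.

For agent $3$, let $\nu$ be the minimum of $s+2$ and the bids of the other makers. If $\nu>0$, then $\nu$ is the highest bid at which agent $3$ is selected. If $\nu=0$, then agent $3$ is selected exactly when $b_3=0$ and $b_1>1$. So bidding $\nu$ is always optimal, and every bid is optimal when $\nu=0$ and $b_1\le1$. In the profile $\sigma^-$, agent $3$ always bids $\nu$. In the profile $\sigma^+$, agent $3$ bids $1$ when $\nu=0$ and $b_1\le1$, and bids $\nu$ otherwise. Either way, the call succeeds.

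In both profiles, agent $2$ bids $0$, which is optimal because no positive bid gets agent $2$ selected. Agent $1$ is then selected exactly when $b_1\le1$ under $\sigma^-$, and exactly when $b_1=0$ under $\sigma^+$. In both profiles, agent $1$ optimally bids $1$. Given $b_2=0$, the outcome is $\bz$, $\{3\}$, or $\{2,4\}$, so the extras are never selected and may bid $6$.

Both profiles are therefore SPEs. Under $\sigma^-$, the outcome is $\bz$ and all utilities are zero. Under $\sigma^+$, the outcome is $\{2,4\}$, agent $4$ has utility $2$, and all other utilities are zero.

\paragraph{An equilibrium of the ladder.}
Round $3$ is a stand-alone call, in which $A$ plays $\sigma^-$ or $\sigma^+$ as specified below. Since round $3$ then succeeds, the payoffs in round $2$ are those of a stand-alone call multiplied by $q$, and we let $B$ play $\sigma^-$. A success in round $1$ gives each agent of $A$ their round-$1$ utility times $q$, plus their round-$3$ utility times $(1-q)^2$.

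In round $1$, the \emph{script} is for the extras to bid $6$ and for agents $1$, $2$, and $3$ to bid $3$. Later play depends on which of these agents leaves the script first.
\begin{enumerate}
\item \emph{An extra or agent $1$.} The rest of round $1$ follows $\sigma^+$. Round $3$ follows $\sigma^+$ if agent $4$ makes the prescribed bid, and $\sigma^-$ otherwise.
\item \emph{Agent $2$, or nobody.} The rest of round $1$ follows $\sigma^-$, and so does round $3$.
\item \emph{Agent $3$.} Agent $4$ bids $0$, which selects $\bz$. Round $3$ follows $\sigma^+$ if agent $4$ makes this bid, and $\sigma^-$ otherwise.
\end{enumerate}
If everyone follows the script, then $\mu=3>s+2$. Round $1$ fails and the value is zero. It remains to check the incentives in round $1$.

Consider agent $4$ first. In cases 1 and 2, the prescribed bid is optimal for round $1$ alone. If it succeeds, it also obtains the best available continuation. If it fails, any successful bid loses money and is followed by $\sigma^-$. In case 3, the prescribed bid, which is below cost, yields $-2q+2(1-q)^2$. Any other bid yields at most $2q$, which is smaller because $q<1/4$.

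Next, consider any other agent who moves after the script has been left. The prescribed bid is optimal for round $1$ alone and leads to success. The agent's bid does not affect which profile is used in round $3$, so the prescribed bid is optimal overall.

Finally, nobody gains by leaving the script first. An extra who does so is never selected. Agent $1$ can be selected only in round $1$ at bid $0$, which is a loss. If agent $2$ leaves, the selected makers in rounds $1$ and $3$ are agents $3$ and $1$. If agent $3$ leaves, they are agents $1$ and $2$. Hence the profile is an SPE.
\end{proof}

\end{document}
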